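\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Hilb}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SG}{\mathfrak S}
\newcommand{\complex}{\mathbf C}
\newcommand{\real}{\mathbf R}
\newcommand{\K}{\mathbf K}
\renewcommand{\P}{\mathbf P}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\uz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\le}{\leqslant}
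\renewcommand{\ge}{\geqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Perfect powers]{On the equations of perfect powers in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{16cm}{\small
{\sc Abstract:} Let $X$ denote the variety of $n$-ary forms which are
$\mu$-th powers of forms of order $r$, where $\mu \ge 2$. For binary forms it is known that
the coefficients of Hilbert's covariant define $X$ as a scheme, and that the ideal
of $X$ is generated in degree $r+1$. We prove the first statement for every $n$, which answers
a question of Abdesselam and Chipalkatti. We then find how far the second one extends.
For given $r$ and $\mu$, it holds for every $n$ if and only if $r \le 2$. For given
$n \ge 2$, it holds for every $r$ and $\mu$ if and only if $n=2$. When $r=2$, the ideal is
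generated by the coefficients of one explicit cubic expression. When $r \ge 3$ and $n$ is large, it needs
generators whose degree is at least exponential in $r$.}

\bigskip

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a complex form of order $d$ in the variables $\ux = \{x_1, \dots, x_n\}$,
where $n \ge 2$. (As in the classical literature, `order' refers to the $\ux$, and `degree' to the
coefficients of $F$.) Suppose that $d = r \mu$ with $\mu \ge 2$, and that we want to decide whether
$F = G^\mu$ for some form $G$ of order $r$. If this is so, then all the
$(r+1)$-st derivatives of $F^{1/\mu}$ are zero. After clearing the fractional powers, one is led to the expression
\begin{equation}
\Hilb(\ux,\uy) = F(\ux)^{r+1-\frac{r}{d}} \,
\left( y_1 \frac{\partial}{\partial x_1} + \dots + y_n \frac{\partial}{\partial x_n} \right)^{r+1}
F(\ux)^{\frac{r}{d}}.
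\label{defn.H} \end{equation}
It is a polynomial in $\ux$ and $\uy$, of degree $r+1$ in the coefficients of $F$. We will call it
the Hilbert concomitant. For $n=2$, it is $(x_1 y_2 - x_2 y_1)^{r+1}$ times the covariant introduced
by Hilbert~\cite{Hilbert}.

\subsection{}
Write $S_p$ for the space of $n$-ary forms of order $p$, and let $X$ be the image of
\[ \P S_r \lra \P S_d, \qquad [G] \longmapsto [G^\mu]. \]
In the co-ordinate ring $R$ of $\P S_d$ we have the ideal $I_X$ of this variety, and the ideal
$J \subseteq I_X$ generated by the coefficients of $\Hilb$.

The binary case is well understood. Hilbert showed that the zero locus of $J$ is $X$.
Abdesselam and Chipalkatti~\cite[Theorem 1.2]{AC} proved that $I_X$ is the saturation of $J$, and
conjectured that $I_X$ is generated in degree $r+1$; they had settled the case $r=2$ in~\cite{AC1}.
The conjecture has recently been proved by Raicu, Sam, Weyman and Yang~\cite{RSWY}, who also show that
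the minimal resolution of $I_X$ is linear. An account of the problem may be found in~\cite[\S 5]{Ottaviani}.

For $n \ge 3$, the zero locus of $J$ is still $X$ by~\cite[Theorem 6.1]{AC}. Whether $J$ defines $X$ as a scheme
was left open in~\cite[\S 6.6]{AC}, where this is verified by machine for ternary quartics.
Our first result removes the restriction on the number of variables.

\begin{Theorem} \sl
For all $n, r$ and $\mu$, the saturation of $J$ is $I_X$.
\label{Theorem.scheme} \end{Theorem}

The proof is given in \S\ref{section.scheme}. The rest of the paper is about the finer question of whether
$I_X$ itself is generated in degree $r+1$.

\subsection{}
If $r=1$, then $X$ is a Veronese variety, and it is classical that $I_X$ is generated by quadrics.
For $r=2$, let $F(\ux;\uy) = \sum y_i \, \frac{\partial F}{\partial x_i}(\ux)$ denote the first polar
of $F$, and define
\[ \cK(\ux,\uy,\uz) = F(\ux;\uy) \, F(\uy;\uz) \, F(\uz;\ux) - F(\uy;\ux) \, F(\uz;\uy) \, F(\ux;\uz). \]

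\begin{Theorem} \sl
Assume $r=2$. Then, for all $n$ and $\mu$, the ideal $I_X$ is generated by the coefficients of $\cK$. In
particular, it is generated by cubics.
\label{Theorem.quadratic} \end{Theorem}

This is proved in \S\ref{section.quadratic}.

\subsection{}
At this point one might expect the theorem of~\cite{RSWY} to hold in any number of variables.
In fact it fails for every remaining pair $(r,\mu)$.

\begin{Theorem} \sl
Assume $r \ge 3$. There is an integer $k > 2^{r-1} \ge r+1$, depending only on $r$ and $\mu$,
such that $I_X$ has a minimal generator of degree $k$ whenever $n \ge k$. One can take
\[ k = 1 + \frac{1}{2} \binom{d-\mu+2}{r} \quad \text{if $r$ is odd,} \qquad
k > 2 \sum_{i=0}^{r-2} \binom{d-r-2}{\min (i, r-2-i)} \quad \text{if $r$ is even.} \]
\label{Theorem.high} \end{Theorem}

For instance, the ideal of squares of cubics in $11$ variables has a minimal generator of degree
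$11$. The proof, in \S\ref{section.high}, uses forms in anticommuting variables.

\subsection{}
The generators in Theorem~\ref{Theorem.high} need many variables. A different argument, given in
\S\ref{section.ternary}, shows that the failure already begins with ternary forms.

\begin{Theorem} \sl
Let $r \ge 5$ be congruent to $0$ or $1$ modulo $4$, and let $\mu$ be sufficiently large in terms of $r$.
Then, for every $n \ge 3$, the ideal $I_X$ has a minimal generator whose degree is greater than $r+1$ and at most
$\frac{1}{4} \, r(r+3)$.
\label{Theorem.ternary} \end{Theorem}

Together with~\cite{RSWY}, these theorems give the following.

\begin{Corollary} \sl
Consider the statement `$I_X$ is generated in degree $r+1$'.
\begin{itemize}
\item[(a)] For given $r \ge 1$ and $\mu \ge 2$, it is true for all $n$ if and only if $r \le 2$.
\item[(b)] For given $n \ge 2$, it is true for all $r$ and $\mu$ if and only if $n=2$.
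\end{itemize}
\end{Corollary}

We do not decide the statement for each individual triple $(n,r,\mu)$; for example, powers of ternary cubics
are not covered. Nor do we give an explicit bound for $\mu$ in Theorem~\ref{Theorem.ternary}.

\section{Preliminaries}
This section collects the notation and the standard results which will be used later. We refer to~\cite{FH} for
representations of the general linear group.

\subsection{Multiforms} \label{section.multiforms}
Let $V = \complex^n$, so that $S_p = \Sym^p V^*$ and $R = \Sym (\Sym^d V)$. Let $\cT_k$ be the space of
polynomials in $k$ points $\xi_1, \dots, \xi_k \in V$ which are symmetric in the points, and of order $d$ in
each. It is dual to $R_k$, by the pairing
\[ \langle \Phi, \, F(\xi_1) \cdots F(\xi_k) \rangle = \Phi(F). \]
The annihilator of $(I_X)_k$ is therefore
\[ U_k = \text{Span} \, \{ G(\xi_1)^\mu \cdots G(\xi_k)^\mu : G \in S_r \}. \]
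Multiplication in $R$ is dual to the inclusion $\cT_k \subseteq \cT_j \otimes \cT_{k-j}$. Hence, for any subspace
$E \subseteq R_j$,
\begin{equation}
(E \cdot R_{k-j})^\perp = \cT_k \cap (E^\perp \otimes \cT_{k-j}).
\label{perp} \end{equation}

\subsection{Changing the number of variables} \label{section.functor}
The ideal $I = I_X$ is the kernel of the ring morphism
\[ \pi: \Sym (\Sym^d V) \lra \Sym (\Sym^r V), \qquad v^d \longmapsto (v^r)^\mu, \]
which is natural in $V$. Hence the space $M_k = I_k / R_1 I_{k-1}$ of minimal generators of degree $k$ is
a direct sum of Schur functors $S_\lambda V$, with multiplicities which do not depend on $V$. By Pieri's rule,
each $\lambda$ which occurs in $R_k$ has at most $k$ parts. Thus, if $M_k$ is nonzero as a functor, then it is
nonzero for all $n \ge k$. Likewise, if $M_k$ is nonzero for one value of $n$, then it is so for all larger values.

\subsection{Anticommuting variables} \label{section.super}
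Schur functors, and the natural maps between them, are defined by the action of symmetric groups on tensor powers.
The constructions and decompositions of \S\ref{section.functor} therefore remain valid when $V$ is a
$\mathbf Z/2$-graded space and the symmetric groups act with the rule of signs (see~\cite{BR}; such spaces are used in~\cite{Snowden}
to study equivariant ideals). In order to show that the functor $M_k$ is nonzero, it is enough to
find one graded space on which it does not vanish.

Concretely, $V^*$ now has a basis consisting of some commuting and some anticommuting variables. The ring $R$
is freely generated, as a supercommutative algebra, by symbols $a_m$, where $m$ runs over the monomials of order $d$
and $a_m$ has the same parity as $m$. If $G = \sum g_m \, m$ is the generic form of order $r$, with the same
convention on parities, then $\pi(a_m)$ is the coefficient of $m$ in $G^\mu$.

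We will use the Lefschetz isomorphism (see~\cite[Proposition 1.2.30]{Huybrechts}). Let $\wedge^i$ be the space of forms
of order $i$ in anticommuting variables $\theta_1, \dots, \theta_{2h}$, and let
$\sigma = \theta_1 \theta_2 + \dots + \theta_{2h-1} \theta_{2h}$. Then
\begin{equation}
\sigma^{h-i}: \wedge^i \lra \wedge^{2h-i} \quad \text{is bijective for $0 \le i \le h$.}
\label{Lefschetz} \end{equation}

\subsection{Gelfand--Tsetlin bases} \label{section.GT}
Let $W_\lambda$ be the irreducible representation of $GL_k$ with highest weight
$\lambda = (\lambda_1, \dots, \lambda_k)$, and let $E_{ij}$ be the usual basis of $\mathfrak{gl}_k$. For
$\nu = (\nu_1, \dots, \nu_{k-1})$, write $\nu \prec \lambda$ if $\lambda_i \ge \nu_i \ge \lambda_{i+1}$ for all
$i$. The restriction of $W_\lambda$ to $GL_{k-1}$ is $\bigoplus_{\nu \prec \lambda} W_\nu$. By iterating this, one gets a
basis of weight vectors indexed by the chains $\lambda \succ \nu \succ \kappa \succ \cdots$, which are called patterns.

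We need the following consequence of the Gelfand--Tsetlin formulae~\cite[Theorem 2.3]{Molev}. The operator
$E_{k-1,k}$ (respectively $E_{k,k-1}$) sends a basis vector to a linear combination of those basis vectors
whose patterns are obtained by adding $1$ to (respectively subtracting $1$ from) one entry of $\nu$; and
each such pattern occurs with a nonzero coefficient.

\subsection{Jack polynomials} \label{section.Jack}
Let $e_1, \dots, e_j$ be the elementary symmetric functions of $u_1, \dots, u_j$, and let $P_\lambda$
be the monic Jack polynomials in these variables, with parameter $\alpha$. The identity
$P_{\lambda + (1, \dots, 1)} = e_j \, P_\lambda$ allows us to define $P_\lambda$ for every weakly decreasing
$\lambda \in \mathbf Z^j$. This gives a basis of the symmetric Laurent polynomials over $\complex(\alpha)$, which is
unitriangular with respect to the monomial basis. It has the following properties
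(see~\cite[Ch.~VI, \S\S 4, 6, 10]{Macdonald} and~\cite{Stanley}).
\begin{itemize}
\item[(J1)] (Cauchy formula.) The coefficients of $\prod_{i=1}^j \prod_{l=1}^r (1 - u_i \, y_l)^{-1/\alpha}$, as a power series in the $y_l$,
lie in the span of those $P_\lambda$ for which $\lambda$ is a partition with at most $r$ parts.
\item[(J2)] (Pieri formula.) Each $e_l \, P_\lambda$ is a linear combination of the $P_{\lambda + \eta}$ with
$\eta \in \{0,1\}^j$.
\item[(J3)] The coefficients of $P_\lambda$ are regular at $\alpha=0$, where $P_\lambda$ reduces to
$e_1^{\lambda_1 - \lambda_2} \, e_2^{\lambda_2 - \lambda_3} \cdots e_j^{\lambda_j}$.
\end{itemize}

\section{The Hilbert concomitant} \label{section.scheme}

\subsection{}
Let us first check that $J$ is the ideal considered in~\cite[\S 6]{AC}. There one restricts $F$ to the line
through two generic points $\ux, \uy$, and evaluates the Hilbert covariant on the resulting binary form (or rather a Wronskian
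which is proportional to it, by~\cite[Theorem 1.1]{AC}). By~\cite[\S 4]{AC}, the source of this covariant is
\[ f(0)^{r+1-\frac{r}{d}} \left[ \frac{d^{\,r+1}}{dt^{r+1}} \, f(t)^{\frac{r}{d}} \right]_{t=0}, \qquad
\text{where $f(t) = F(\ux + t \, \uy)$}. \]
This is $\Hilb(\ux,\uy)$. The other coefficients are obtained from the source by applying powers of
$\sum y_i \, \partial/\partial x_i$, so they contribute nothing further to the ideal.

\subsection{Proof of Theorem~\ref{Theorem.scheme}}
As in~\cite{AC}, we work on an affine chart. The ideals $J$ and $I_X$ are stable under $GL_n$, and the translates of the open set
$F(1,0,\dots,0) \neq 0$ cover $\P S_d$. Hence it suffices to show that they define the same subscheme of this open set.
Let $A$ be its co-ordinate ring, and $\fra \subseteq \mathfrak p$ the ideals of $A$ coming from $J \subseteq I_X$.
The algebra $A$ is generated by the coefficients of
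\[ f(z) = F(1,z_2, \dots, z_n) / F(1,0,\dots,0). \]
Since $f$ has constant term $1$, the binomial series defines an element $g = f^{1/\mu}$ of $(A/\fra)[[z]]$, and $g^\mu = f$.
Substituting $\ux = (1,z)$ and $\uy = (0,y_2, \dots, y_n)$ in~(\ref{defn.H}), we get
\[ f^{r+1-\frac{1}{\mu}} \left( y_2 \frac{\partial}{\partial z_2} + \dots + y_n \frac{\partial}{\partial z_n} \right)^{r+1} g = 0 \]
over $A/\fra$. The first factor is a unit. Thus all the $(r+1)$-st derivatives of $g$ vanish, and $g$ is a polynomial
of degree at most $r$ in $z$.

Apart from its constant term, $g$ has $N = \dim S_r - 1$ coefficients. They generate $A/\fra$, because $f = g^\mu$. We get surjections
\[ \complex[t_1, \dots, t_N] \lra A/\fra \lra A/\mathfrak p. \]
The last ring has dimension $\dim X = N$, so the composite is injective. Hence $\fra = \mathfrak p$. \qed

\section{Powers of quadratic forms} \label{section.quadratic}
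In this section $r=2$ and $d = 2\mu$. Let $\fk \subseteq R$ be the ideal generated by the coefficients of $\cK$. If
$F = Q^\mu$, then $F(\ux;\uy) = \mu \, Q(\ux)^{\mu-1} \, Q(\ux;\uy)$, and the last factor is symmetric in $\ux,\uy$. Hence
$\fk \subseteq I_X$. We will prove that they are equal by comparing $R/\fk$ and $R/I_X$ as representations.
A partition is called \emph{even} if all of its parts are even.

\subsection{}
We begin with a lower bound for $R/I_X$. The positivity argument is the one used by B{\"u}rgisser, Christandl and
Ikenmeyer~\cite{BCI} to prove Weintraub's conjecture.

\begin{Lemma} \sl
If $\lambda$ is an even partition of $kd$ with at most $\min(k,n)$ parts, then $S_\lambda V$ occurs in $(R/I_X)_k$.
\label{lemma.lower} \end{Lemma}
\demo The partition $\lambda/2$ dominates $(\mu, \dots, \mu)$, so $(\Sym^\mu V)^{\otimes k}$ contains a nonzero
highest weight vector $P$ of weight $\lambda/2$ with real coefficients. Regard it as a polynomial in $k$ linear forms $\ell_1, \dots, \ell_k$.
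Then $P^2$ is a highest weight vector of weight $\lambda$ in $(\Sym^d V)^{\otimes k}$. As a multilinear form on
$S_d$, it takes the value $P(\ell_1, \dots, \ell_k)^2$ at $(\ell_1^d, \dots, \ell_k^d)$. Let $\Phi$ be its image in $R_k$.

Let the $\ell_i$ have independent standard real Gaussian coefficients. The expected value $F$ of $\ell_i^d$ is a positive multiple of
$(x_1^2 + \dots + x_n^2)^\mu$, and $\Phi(F)$ is the expected value of $P^2$, which is positive. Hence $\Phi \notin I_X$. \qed

\subsection{}
The Lie algebra $\mathfrak{gl}_k$ acts on polynomials in $\xi_1, \dots, \xi_k$ by the polarisation operators
$E_{ij} = \sum_a \xi_{ia} \, \partial/\partial \xi_{ja}$. Let $\Omega_{ij} = E_{ij} E_{ji}$ for $i \neq j$. These
operators preserve weights, and $\Omega_{ij} = \Omega_{ji}$ on vectors of weight $(d, \dots, d)$. The commutation relations give
\[ [\Omega_{12}, \Omega_{23}] = E_{13} E_{32} E_{21} - E_{12} E_{23} E_{31}. \]
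Writing $F_i = F(\xi_i)$ and $F_{ij} = F(\xi_i;\xi_j)$, we have
\[ E_{13} E_{32} E_{21} \, (F_1 F_2 F_3) = d \, F_1 F_2 F_3 + F_{13} F_{31} F_2 + F_{12} F_{21} F_3 + F_{12} F_{23} F_{31}. \]
Now interchange $2,3$ and subtract. The result is
\begin{equation}
[\Omega_{12}, \Omega_{23}] \, (F_1 F_2 F_3) = \cK(\xi_1,\xi_2,\xi_3).
\label{commutator} \end{equation}

For a partition $\lambda$ of $kd$ with at most $k$ parts, let $Z_\lambda \subseteq W_\lambda$ be the space of vectors of weight $(d, \dots, d)$
which are fixed by the permutation matrices, and annihilated by $[\Omega_{ij}, \Omega_{jl}]$ for all distinct $i,j,l$. The ring of
polynomials in the $\xi_i$ decomposes as $\bigoplus S_\lambda V^* \otimes W_\lambda$. Hence, by~(\ref{perp}) and~(\ref{commutator}),
\begin{equation}
(R/\fk)_k^* \simeq \bigoplus\limits_\lambda \; S_\lambda V^* \otimes Z_\lambda.
\label{dual.k} \end{equation}

\begin{Proposition} \sl
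If $Z_\lambda \neq 0$, then $\lambda$ is even and $\dim Z_\lambda = 1$. Moreover, if $k \ge 2$, then a nonzero $v \in Z_\lambda$ has a nonzero
component $v_\nu \in W_\nu$ for every even $\nu \prec \lambda$ of size $(k-1) \, d$.
\label{prop.Z} \end{Proposition}

By Lemma~\ref{lemma.lower} and~(\ref{dual.k}), the proposition implies that $R/\fk \lra R/I_X$ is bijective, which is
Theorem~\ref{Theorem.quadratic}.

\subsection{}
We prove the proposition by induction on $k$. The case $k=1$ is trivial. If $k=2$, then the weight space is one-dimensional, and the transposition acts
on it by $(-1)^{\lambda_2}$; the claims follow.

Now let $k \ge 3$, and fix a nonzero $v \in Z_\lambda$. Let $\cS$ be the set of those $\nu \prec \lambda$ for which $v_\nu \neq 0$.
Each $\nu \in \cS$ has size $(k-1) \, d$, and $v_\nu \in Z_\nu$. Hence $\nu$ is even by induction. Let $\eps_1, \dots, \eps_{k-1}$ be the standard basis of
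$\mathbf Z^{k-1}$.

\begin{Lemma} \sl
Let $\nu \in \cS$, and let $a \neq b$ be such that $\nu' = \nu + \eps_a - \eps_b \prec \lambda$. Then
$\nu + 2\eps_a - 2\eps_b \in \cS$, except possibly when
\begin{equation}
a = b+1 \quad \text{and} \quad \nu_b = \nu_a + 2.
\label{exception} \end{equation}
\label{lemma.move} \end{Lemma}
\demo Assume that~(\ref{exception}) does not hold. First we find an even $\kappa$ of size $(k-2) \, d$ such that $\kappa \prec \nu$ and
$\kappa \prec \nu'$. It is enough to choose even integers
\[ \nu_{i+1} + 2 \, \delta_{i+1,a} \le \kappa_i \le \nu_i - 2 \, \delta_{i,b} \qquad (1 \le i \le k-2) \]
with the correct sum. These intervals have even endpoints. They are nonempty, since $\nu$ is even, $\nu'$ is a partition, and~(\ref{exception}) is excluded.
The lower and upper bounds add up to
\[ (k-1) \, d - \nu_1 + 2 \, (1 - \delta_{1,a}) \qquad \text{and} \qquad (k-1) \, d - \nu_{k-1} - 2 \, (1 - \delta_{k-1,b}). \]
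If $\nu \neq (d, \dots, d)$, then $\nu_1 \ge d+2$ and $\nu_{k-1} \le d-2$. If $\nu = (d, \dots, d)$, then necessarily $a=1$ and $b = k-1$. In either
case $(k-2) \, d$ lies between the two sums, and $\kappa$ exists.

By induction, $v_\nu$ has a nonzero component in $W_\kappa$. Hence some pattern $\Lambda = (\lambda \succ \nu \succ \kappa \succ \cdots)$ occurs in
$v$. On replacing $\nu$ by $\nu'$, we get another pattern $\Lambda'$.

Let $\Omega = \Omega_{k-1,k}$ and $C = \sum_{i<j<k} \Omega_{ij}$. Since $\Omega$ commutes with $\Omega_{ij}$ for $i<j<k-1$, the definition of
$Z_\lambda$ gives $[\Omega,C] \, v = 0$. On vectors of weight $(d, \dots, d)$, the Casimir element of $\mathfrak{gl}_{k-1}$ equals $2C + (k-1) \, d^2$. Thus
$C$ acts on such vectors in $W_\nu$ by a scalar $\chi(\nu) = \frac{1}{2} \sum \nu_i \, (\nu_i - 2i) + \text{constant}$. We have
\[ \chi(\nu') - \chi(\nu) = (\nu_a - a) - (\nu_b - b) + 1, \]
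which is nonzero because $\nu$ and $\nu'$ are both partitions.

Consider the coefficient of $\Lambda'$ in $[\Omega,C] \, v$. By \S\ref{section.GT}, a pattern can contribute to it only if it is obtained from $\Lambda'$ by changing $\nu'$
into some $\nu' + \eps_p - \eps_q$. The only even sequences of this form are $\nu$ and $\nu + 2\eps_a - 2\eps_b$. The matrix entry of
$\Omega$ from $\Lambda$ to $\Lambda'$ is a product of two nonzero numbers, since the only route is through the pattern with row $\nu - \eps_b$.
As $\chi(\nu) \neq \chi(\nu')$, the contribution of $\Lambda$ is nonzero. It must be cancelled, and hence
$\nu + 2\eps_a - 2\eps_b \in \cS$. \qed

\subsection{}
Next we show that $\lambda$ is even. Let $\nu$ be the lexicographically largest element of $\cS$, and $p$ the first index such that
$\nu_p < \lambda_p$ (with $p=k-1$ if there is none). The lemma, with $a=p$, shows that $\nu_b = \lambda_{b+1}$ for all $b>p$. Thus
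\[ \nu = (\lambda_1, \dots, \lambda_{p-1}, \; \lambda_p + \lambda_{p+1} - d, \; \lambda_{p+2}, \dots, \lambda_k). \]
If $\lambda$ is not even, then $\lambda_p$ and $\lambda_{p+1}$ must both be odd. In that case $\lambda_{p+1} < \nu_p < \lambda_p$, that is to say,
$\lambda_{p+1} < d < \lambda_p$.

Let $a = \min(p+1,k-1)$ and $b = \max(p-1,1)$. Then $a>b$, and $\lambda_a, \lambda_{b+1}$ are odd. Hence
$\tau + \eps_a - \eps_b \prec \lambda$ for \emph{every} $\tau \in \cS$. Suppose that $\tau$ satisfies~(\ref{exception}), so that
$\tau_b = \lambda_a + 1$ and $\tau_a = \lambda_a - 1$. Then either $p=1$ and $\tau_1 = \lambda_2 + 1 \le d$, or else $p=k-1$ and
$\tau_{k-1} = \lambda_{k-1} - 1 \ge d$. Both alternatives force $\tau = (d, \dots, d)$, which contradicts $\tau_b \neq \tau_a$.
Thus the lemma can be applied indefinitely, which is impossible since $\cS$ is finite. Hence $\lambda$ is even.

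It follows that~(\ref{exception}) never occurs in the lemma, since it would make $\lambda_a$ odd. Let $\tau \prec \lambda$ be even of size $(k-1) \, d$,
and $\nu \in \cS$ different from $\tau$. Choose $a,b$ such that $\nu_a < \tau_a$ and $\nu_b > \tau_b$. The lemma gives an element of $\cS$ closer to
$\tau$, and by repeating this we get $\tau \in \cS$. This holds for every nonzero $v$, so the map $v \longmapsto v_\tau$ embeds $Z_\lambda$ in
$Z_\tau$. Hence $\dim Z_\lambda = 1$. This completes the proofs of Proposition~\ref{prop.Z} and Theorem~\ref{Theorem.quadratic}. \qed

\subsection{}
The proof shows that $(R/I_X)_k$ is the sum of the $S_\lambda V$, each taken once, over the even partitions $\lambda$ of $kd$ with at most $k$ parts.
For ternary quartics, the summands of $R_3$ which are not even are $\lambda = (9,3)$ and $(7,4,1)$. Their dimensions are $154$ and $64$, which accounts for the $218$ cubic
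generators found in~\cite[\S 6.6]{AC}.

\section{Generators of high degree} \label{section.high}

\subsection{}
The simplest instance of Theorem~\ref{Theorem.high} can be seen in the symbolic calculus. A sextic in $n$ variables has an invariant
$(a \, b \, c \cdots)^6$ of degree $n$. On substituting $F = G^2$, it becomes an invariant of degree $2n$ of the cubic $G$. The latter is a combination of products of six brackets,
in which each of $2n$ letters occupies three different brackets. If $2n > \binom{6}{3}$, then two letters occupy the same three brackets, and the product
vanishes because it changes sign when they are interchanged. (A count of this kind appears in the study of power sums in~\cite{BI}.) Hence the invariant
lies in $I_X$ for $n=11$. We will see that it is a minimal generator.

\subsection{}
In general, let $V$ be a graded space as in \S\ref{section.super}, and let $\theta_1, \dots, \theta_c$ be some of the anticommuting variables. Let
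$R' \subseteq R$ be the subalgebra generated by those $a_m$ for which $m$ is divisible by $\theta_1 \cdots \theta_c$, and let $I' = R' \cap \ker \pi$.

\begin{Lemma} \sl
Assume that $I' \neq 0$, and let $k$ be the least integer such that $I'_k \neq 0$. Then, for ordinary forms in any number $n \ge k$ of variables,
$I_X$ has a minimal generator of degree $k$.
\label{lemma.face} \end{Lemma}
\demo Give $a_m$ a weight equal to the total order of $m$ in $\theta_1, \dots, \theta_c$. The ideal $I = \ker \pi$ is homogeneous for this weight. Each $a_m$ has weight
at most $c$, with equality exactly when $a_m \in R'$. Hence the parts of weight $kc$ in $I_k$ and $R_1 I_{k-1}$ are respectively $I'_k \neq 0$ and
$R'_1 I'_{k-1} = 0$. Thus the functor $M_k$ is nonzero, and we conclude by \S\ref{section.functor}. \qed

\subsection{The case of odd $r$}
Let $c = d - \mu + 2 = \mu \, (r-1) + 2$, which is an even number $2h$. Take one commuting variable $x$, and $c$ anticommuting variables $\theta_i$. Then
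$R' = \complex[a]$, where $a$ is the (even) coefficient of $x^{\mu-2} \, \theta_1 \cdots \theta_c$. Write
\[ G = \sum\limits_{|B| \le r} g_B \, x^{r-|B|} \, \theta_B, \]
where $B$ runs over subsets of $\{1, \dots, c\}$, and let $\omega = \pi(a)$. Each term of $\omega$ is a product $g_{B_1} \cdots g_{B_\mu}$ with
$\sum |B_i| = \mu \, (r-1) + 2$. Hence at least two of the $B_i$ have $r$ elements. The $\binom{c}{r}$ symbols $g_B$ with $|B| = r$ anticommute, and therefore
\[ \omega^k = 0 \quad \text{if} \quad 2k > \binom{c}{r}. \]

On the other hand, specialise $G$ to $x \, \sigma^{\frac{r-1}{2}} + \Gamma$, where $\Gamma = \sum_{|B|=r} g_B \, \theta_B$ and $\sigma$ is as in \S\ref{section.super}.
Since $(\mu-2) \, \frac{r-1}{2} = h-r$, the coefficient of $x^{\mu-2}$ in $G^\mu$ becomes $\binom{\mu}{2} \, \sigma^{h-r} \, \Gamma^2$. Thus $\omega$ specialises to a nonzero multiple of
\[ \sum\limits_{B,B'} \langle \theta_B, \theta_{B'} \rangle \, g_B \, g_{B'}, \qquad \text{where} \quad
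\sigma^{h-r} \, \varphi \, \psi = \langle \varphi, \psi \rangle \, \theta_1 \cdots \theta_c. \]
The form $\langle \; , \, \rangle$ on $\wedge^r$ is skew-symmetric, and it is nondegenerate by~(\ref{Lefschetz}). Hence $\binom{c}{r}$ is an even number $2\rho$,
and $\omega^\rho \neq 0$. We have shown that $I' = (a^{\rho+1})$, and Lemma~\ref{lemma.face} gives Theorem~\ref{Theorem.high} for odd $r$. \qed

\medskip

The generator can be written down. By the description of weights in terms of hook tableaux~\cite{BR}, the only partition with at most $k$ parts whose Schur functor contains the weight of $a^k$ is
$(c + k \, (\mu-2), c, \dots, c)$, and it occurs exactly once in $R_k$. For $n = k = \rho+1$, the new generators are therefore the coefficients of the covariant whose symbolic expression is
\[ (a^{(1)} \, a^{(2)} \cdots a^{(k)})^{c} \; \prod\limits_{i=1}^k \, (a^{(i)}_\ux)^{\mu-2}. \]
For $r=1$, the same formula gives the Hessian of a binary form.

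\subsection{}
For even $r$ we need a lemma about exterior forms.

\begin{Lemma} \sl
Let $s$ be odd and $0 < a < s$, and let $H$ be a vector space. Then no nonzero quadratic form on $\wedge^s H$ vanishes on all the products $\alpha \, \beta$, where
$\alpha \in \wedge^a H$ and $\beta \in \wedge^{s-a} H$.
\label{lemma.products} \end{Lemma}
\demo Let $b$ be a symmetric bilinear form such that $b(\alpha\beta, \alpha\beta) = 0$ identically. By polarisation,
$b(\alpha\beta, \alpha'\beta') = - b(\alpha'\beta, \alpha\beta')$. Thus the multilinear function $b(u_1 \cdots u_s, u'_1 \cdots u'_s)$ of $2s$ vectors changes sign
under the permutation $\tau$ which exchanges $u_i$ with $u'_i$ for all $i \le a$. It is alternating in the $u_i$, and in the $u'_i$. On conjugating the transposition of
$u_1, u_s$ by $\tau$, we see that it also changes sign when $u'_1, u_s$ are transposed. Hence it is alternating in all the $2s$ vectors. As $s$ is odd, $b$ is then skew-symmetric, and so $b=0$. \qed

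\subsection{The case of even $r$}
Let $c = d-r-1$, which is an odd number $2h+1$. We take only anticommuting variables, namely $\theta_1, \dots, \theta_c$ together with a basis of a space $H$ of large dimension $q$.
Since $r$ and $d$ are even, all the $g_m$ and $a_m$ commute. Given an exterior form $G$ of order $r$, the terms of $G^\mu$ divisible by $\theta_1 \cdots \theta_c$ add up to
$\theta_1 \cdots \theta_c \, \Theta(G)$ for some $\Theta(G) \in \wedge^{r+1} H$. Then $I'$ is the ideal of the closure $Y \subseteq \wedge^{r+1} H$ of the image of $\Theta$.
For large $q$ we have $\binom{c+q}{r} < \binom{q}{r+1}$, and hence $I' \neq 0$.

Let $\wedge^i$ and $\sigma$ refer to the first $2h$ variables $\theta_i$. For $0 \le i \le r-2$, choose elements
\[ A_i \in \wedge^i \otimes \wedge^{r-i} H, \qquad B_i \in \wedge^{r-2-i} \otimes \wedge^{i+1} H, \]
and let
\[ G_t = \sigma^{\frac{r}{2}} + t \, A + t^{-1} \, \theta_c \, B, \qquad \text{where $A = \sum A_i$ and $B = \sum B_i$}. \]
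The part of $G_t^\mu$ which involves $\theta_c$ is $\mu \, t^{-1} \, \theta_c \, B \, (\sigma^{\frac{r}{2}} + t A)^{\mu-1}$, and $\Theta(G_t)$ comes from its terms of order
$r+1$ in $H$. The coefficient of $t^{-1}$ has no such terms. Hence $\Theta(G_t)$ has a limit $y \in Y$ as $t \to 0$, given by
\[ \theta_1 \cdots \theta_c \, y = \mu \, (\mu-1) \, \theta_c \, \sigma^{h - \frac{r-2}{2}} \, \sum\limits_{i=0}^{r-2} B_i \, A_i. \]
By~(\ref{Lefschetz}), multiplication by $\sigma^{h - \frac{r-2}{2}}$ is injective on $\wedge^i$ for $i \le \frac{r-2}{2}$. Hence the pairing
\[ \wedge^{r-2-i} \times \wedge^i \lra \wedge^{2h}, \qquad (\psi,\varphi) \longmapsto \sigma^{h - \frac{r-2}{2}} \, \psi \, \varphi \]
has rank $\rho_i = \binom{2h}{\min(i,r-2-i)}$. Let $\rho = \sum \rho_i$. By building $A_i$ and $B_i$ from dual families for this pairing, we see that
\[ Y_1 + \dots + Y_\rho \subseteq Y, \]
where each $Y_l$ is the set of all products $\alpha \, \beta$ with $\alpha \in \wedge^{r-i} H$ and $\beta \in \wedge^{i+1} H$, for some $i$ depending on $l$.

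Let $\Phi \in I'$ be of degree $2\rho$, regarded as a symmetric multilinear form. Expand its value at $t_1 y_1 + \dots + t_\rho y_\rho$, and take the coefficient of $(t_1 \cdots t_\rho)^2$. This gives
\[ \Phi(y_1,y_1,y_2,y_2, \dots, y_\rho,y_\rho) = 0 \quad \text{for all $y_l \in Y_l$}. \]
By applying Lemma~\ref{lemma.products} to each pair of arguments in turn, we get $\Phi=0$. Since $R'$ is a polynomial ring, it follows that $I'_k = 0$ for all $k \le 2\rho$. Now
Lemma~\ref{lemma.face} gives the stated bound.

Finally, $2h \ge r-2$ implies that $2\rho \ge 2^{r-1}$. In the odd case, $d - \mu + 2 \ge 2r$ and $\frac{1}{2} \binom{2r}{r} \ge 2^{r-1}$. This completes the proof of
Theorem~\ref{Theorem.high}. \qed

\section{Ternary forms} \label{section.ternary}
In this section we prove Theorem~\ref{Theorem.ternary}. By \S\ref{section.functor}, we may assume $n=3$. Let $r$ be as in the theorem, and write
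\[ j = r+1, \qquad k = \frac{r \, (r+3)}{4}. \]
Then $k>j$, and $2k$ is the number of nonconstant monomials of degree at most $r$ in two variables. By~(\ref{perp}), it is enough to show that, for large $\mu$,
\begin{equation}
U_k \neq \cT_k \cap (U_j \otimes \cT_{k-j}).
\label{goal} \end{equation}
We will treat $\mu$ as an indeterminate. It will turn out that $U_j$ is then very nearly stable under multiplication by any given symmetric polynomial. This property passes to the
right-hand side of~(\ref{goal}), but it fails for $U_k$.

\subsection{}
Dehomogenise the points as $\xi_i = (1,z_i)$, where $z_i = (u_i,v_i)$. Let
$A_m = \complex[z_1, \dots, z_m]^{\SG_m}$ be the ring of symmetric polynomials in $m$ points of the plane. The total degree in the $z_i$ will be called the weight.
The space $\cT_m$ is now a subspace of $A_m$ which contains all elements of weight at most $d$. The ring $A_m$ is generated by the power sums $p_I = \sum_i z_i^I$. Let
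$B_m$ be the subalgebra generated by those with $1 \le |I| \le r$. For a graded space $E$, we write $E[w]$ for the sum of the dimensions of its pieces of weight at most $w$.

Introduce variables $t_1, \dots, t_m$ of weight zero, and let $D_m$ be the $\complex$-algebra generated by
\[ q_I = \sum\limits_{i=1}^m t_i \, z_i^I \qquad (0 \le |I| \le r). \]
Let $\eps$ be an indeterminate, and $\K = \complex(\eps)$. Define a map $L$, linear over the polynomials in the $z_i$, by
\[ L(t_1^{a_1} \cdots t_m^{a_m}) = \prod\limits_{i=1}^m \; \prod\limits_{l=0}^{a_i-1} (1 - l \, \eps). \]
At $\eps=0$, it is the substitution $t_i = 1$. Let $\cU_m \subseteq A_m \otimes \K$ be the $\K$-span of $L(D_m)$. If $\Psi$ is homogeneous of degree $a$ in the $t_i$, then
$L(q_0 \, \Psi) = (m - a \, \eps) \, L(\Psi)$. Hence $\cU_m$ is spanned by the images of the monomials in the $q_I$ with $I \neq 0$, of which there are finitely many in each weight.

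For $g = \sum_{1 \le |I| \le r} g_I \, z^I$, the binomial theorem gives an identity of power series in the $g_I$:
\begin{equation}
\prod\limits_{i=1}^m (1 + g(z_i))^{1/\eps} = L \left( \exp \, \frac{1}{\eps} \sum g_I \, q_I \right).
\label{generating} \end{equation}
Thus our spanning vectors are, up to nonzero scalars, the coefficients of the left-hand side. Their values at $\eps = 1/\mu$ span $U_m$, and their values at $\eps=0$ span $B_m$. It also follows that
$\cU_k$ is contained in
\[ \cV_k = (A_k \otimes \K) \cap (\cU_j \otimes A_{k-j}). \]

The rank of a matrix over $\K$ is at least the rank of any of its specialisations, with equality for all but finitely many values of $\eps$. We will refer to this as semicontinuity.
If $\cU_k$ and $\cV_k$ differ in some weight $w$, then it follows that the two sides of~(\ref{goal}) differ in weight $w$ for all sufficiently large $\mu$. Hence it suffices to prove that
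\begin{equation}
\cU_k \neq \cV_k.
\label{goal2} \end{equation}

\subsection{}
The first step is to recover $j$ points from the $q_I$. We use the familiar method of moment matrices (cf.~\cite{BCMT}).

\begin{Lemma} \sl
There is an element $\delta \in D_j$, homogeneous for the weight, such that $A_j \subseteq D_j[\delta^{-1}]$, and whose value $\delta_0 \in B_j$ at $t_1 = \dots = t_j = 1$ is nonzero.
In particular, $A_j \subseteq B_j[\delta_0^{-1}]$.
\label{lemma.delta} \end{Lemma}
\demo Let $e = \lfloor \frac{r-1}{2} \rfloor$. Since $r=5$ or $r \ge 8$, we have $\binom{e+2}{2} \ge j$. Choose $j$ distinct monomials $b_1, \dots, b_j$ of degree at most $e$ in $z=(u,v)$.
They are linearly independent, so the matrix $\Xi = (b_a(z_i))_{i,a}$ has a nonzero determinant. For $\varphi \in \{1,u,v\}$, let
\[ N_\varphi = \Xi^{\mathsf T} \, \text{diag} \, (t_i \, \varphi(z_i)) \; \Xi. \]
The entries of these matrices are among the $q_I$, because $2e+1 \le r$. Let $\delta = \det N_1$, so that $\delta_0 = (\det \Xi)^2 \neq 0$. We have
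$N_1^{-1} N_\varphi = \Xi^{-1} \, \text{diag} \, (\varphi(z_i)) \, \Xi$, and hence every power sum
\[ \sum\limits_i u_i^a \, v_i^b = \text{trace} \left( (N_1^{-1} N_u)^a \, (N_1^{-1} N_v)^b \right) \]
lies in $D_j[\delta^{-1}]$. \qed

\medskip

It follows that $B_j$ is a graded domain of dimension $2j$. Hence, for each fixed $M$,
\begin{equation}
B_j[w] - (\delta_0^M B_j)[w] = O(w^{2j-1}).
\label{delta.estimate} \end{equation}

\subsection{}
Semicontinuity gives $\cU_j[w] \ge B_j[w]$. The central point of the proof is that this is almost an equality.

\begin{Proposition} \sl
We have $\cU_j[w] \le B_j[w] + O(w^{2j-1})$.
\label{prop.upper} \end{Proposition}
\demo We will find enough linear conditions on $\cU_j$ by restricting to plane curves of the form
\[ \gamma(u) = \gamma_0 \, u + \gamma_1 + \gamma_2 \, u^{-1} + \dots + \gamma_r \, u^{1-r} \qquad (\gamma_a \in \complex^2). \]
For $T \in A_j \otimes \K$, let $T^\gamma = T(\gamma(u_1), \dots, \gamma(u_j))$, which is a symmetric Laurent polynomial. Take the Jack parameter to be $\alpha = -\eps$, and let
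$\cN$ be the $\K$-span of the $P_\lambda$ with $\lambda_j \le 0$. The elementary symmetric functions of the $u_i^{-1}$ are the $e_l/e_j$. Hence, by (J2), the space $\cN$ is stable under multiplication by
symmetric polynomials in the $u_i^{-1}$.

\smallskip

We claim that $T^\gamma \in \cN$ for every $T \in \cU_j$. Let $\fm$ be the maximal ideal of $\complex[[g_I]]$. The expression $u^{-r} \, (1 + g(\gamma(u)))$ is a polynomial in $u^{-1}$, which is congruent to
$u^{-r}$ modulo $\fm$. By the Weierstrass preparation theorem, there is a factorisation
\[ 1 + g(\gamma(u)) = (1 + s_1 u + \dots + s_r u^r) \; \beta(u^{-1}), \]
where $s_l \in \fm$, and $\beta$ is a polynomial over $\complex[[g_I]]$ congruent to $1$ modulo $\fm$. Now substitute $z_i = \gamma(u_i)$ in the left-hand side of~(\ref{generating}). It becomes
\[ \prod\limits_{i=1}^j (1 + s_1 u_i + \dots + s_r u_i^r)^{1/\eps} \; \times \; \prod\limits_{i=1}^j \beta(u_i^{-1})^{1/\eps}. \]
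By (J1), the coefficients of the first factor are combinations of the $P_\lambda$ with $\lambda_j = 0$. Those of the second factor are symmetric polynomials in the $u_i^{-1}$. This proves the claim.

The requirement that $T^\gamma \in \cN$ for all $\gamma$ is a system of linear equations on each graded piece of $A_j \otimes \K$. By (J3), its coefficients are regular at $\eps=0$, where it defines the graded space
\[ \overline B = \{ T \in A_j : T^\gamma \in \complex[e_1, \dots, e_r, e_j^{-1}] \; \text{for all $\gamma$} \}. \]
By semicontinuity, $\cU_j[w] \le \overline B[w]$.

\smallskip

Next we show that every $T \in \overline B$ is integral over $B_j$. Let $\cO$ be a valuation ring of the field $\complex(z_1, \dots, z_j)$ which contains $B_j$, and write its valuation multiplicatively as $| \cdot |$.
We have to show that $T \in \cO$. This is clear if all the $u_i, v_i$ are in $\cO$. Otherwise, by symmetry, we may assume that $u_1$ is the largest of them, so that $|u_1| > 1$.

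Let $\pi_l = \sum u_i^l$ for $l \in \mathbf Z$. Since $\pi_1, \dots, \pi_r \in B_j$, we have $e_1, \dots, e_r \in \cO$. The equation
$u_1^j - e_1 u_1^{r} + \dots \pm e_j = 0$ then gives $|e_j| = |u_1|^j$, and hence $|u_i| = |u_1|$ for all $i$. In particular $e_j^{-1} \in \cO$, and $\pi_l$ lies in the maximal ideal of $\cO$ for $l<0$.
By Vandermonde's determinant, there are elements $c_0, \dots, c_r$ of the field such that
\[ v_i = \sum\limits_{a=0}^r c_a \, u_i^{1-a} \qquad (1 \le i \le j). \]
They satisfy the equations
\[ \sum\limits_{a=0}^r \pi_{b-a} \, c_a = \sum\limits_{i=1}^j u_i^{b-1} \, v_i \qquad (0 \le b \le r). \]
The right-hand side is in $B_j$ for $b \ge 1$, and it is in $\cO$ for $b=0$ since $|v_i| \le |u_i|$. The matrix $(\pi_{b-a})$ has entries in $\cO$, and modulo the maximal ideal it is triangular with
diagonal entries $\pi_0 = j$. Hence all the $c_a$ lie in $\cO$.

Now $T^\gamma$ depends polynomially on the coefficients of $\gamma$. Since $T \in \overline B$, it is identically a polynomial in these coefficients and $e_1, \dots, e_r, e_j^{-1}$. On taking
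$\gamma(u) = (u, \sum c_a \, u^{1-a})$, so that $\gamma(u_i) = z_i$, we get $T \in \cO$.

\smallskip

Thus $\overline B$ lies in the integral closure of $B_j$ in $B_j[\delta_0^{-1}]$, which is a finite $B_j$-module. Hence $\delta_0^M \, \overline B \subseteq B_j$ for some $M$, and the proposition follows from~(\ref{delta.estimate}). \qed

\subsection{}
In contrast to Lemma~\ref{lemma.delta}, a general set of $k$ points is not determined by its power sums of degree at most $r$.

\begin{Lemma} \sl
The $2k$ generators $p_I$ of $B_k$ are algebraically independent, and the fraction field of $B_k$ does not contain $A_k$.
\label{lemma.kpoints} \end{Lemma}
\demo List the exponents $I = (a,b)$ as $I_1, \dots, I_{2k}$, in increasing order of the linear function $(r+1) \, (a+b) + a$. Two consecutive exponents either have the same degree, or are of the form
$(l,0), (0,l+1)$. In both cases they are linearly independent. Expand the Jacobian determinant of the $p_I$, multiplied by $\prod u_i v_i$, along the pairs of rows belonging to the points. It is a sum of terms
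\[ \pm \prod\limits_{i=1}^k \det(I'_i, I''_i) \; z_i^{I'_i + I''_i}, \]
one for each way of distributing the exponents in pairs $\{I'_i,I''_i\}$ among the points. The monomial $\prod z_i^{I_{2i-1} + I_{2i}}$ arises only once, as one sees by looking at $z_k, z_{k-1}, \dots$ in turn; and its coefficient is nonzero.
This proves the first claim.

Let $\mathcal C = (\real^2)^k/\SG_k$ be the space of real configurations. If we identify $\real^2$ with $\complex$, and a configuration with a monic polynomial, then $\mathcal C$ is homeomorphic to $\real^{2k}$.
The $p_I$ define a continuous map $p: \mathcal C \lra \real^{2k}$. Since $p_{(2,0)} + p_{(0,2)} = \sum (u_i^2 + v_i^2)$, this map is proper and not surjective. Hence its topological degree is zero.

If $A_k$ and $B_k$ had the same fraction field, then there would be a nonempty Zariski open set of configurations at which the Jacobian is nonzero, and which are determined up to order by the values of the $p_I$.
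This set would contain a real configuration. Its points are distinct, the map $p$ is a local homeomorphism there, and it is the only element of its fibre. The degree would then be $\pm 1$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{Theorem.ternary}}
Choose a homogeneous $T \in A_k$, say of weight $w_0$, which is not in the fraction field of $B_k$. Then $B_k \cap T B_k = 0$, and by semicontinuity,
\begin{equation}
(\cU_k + T \, \cU_k)[w] \ge B_k[w] + B_k[w - w_0].
\label{lower} \end{equation}

Write $T = \sum T'_l \otimes T''_l$ in $A_j \otimes A_{k-j}$. By Lemma~\ref{lemma.delta}, there is an $M$ such that $\delta^M \, T'_l \in D_j$ for all $l$. Let $\cU' \subseteq \cU_j$ be the $\K$-span of
$L(\delta^M D_j)$. Since $L$ commutes with multiplication by $T'_l$, we have
\[ T'_l \; \cU' \subseteq \cU_j \quad \text{for all $l$}. \]
By semicontinuity, $\cU'[w] \ge (\delta_0^M B_j)[w]$. Combining this with~(\ref{delta.estimate}) and Proposition~\ref{prop.upper}, we get $(\cU_j/\cU')[w] = O(w^{2j-1})$.

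Now let $\cU'' = \cU_k \cap (\cU' \otimes A_{k-j})$. Then $T \, \cU'' \subseteq \cV_k$, and
\[ (\cU_k/\cU'')[w] \le (\cU_j/\cU')[w] \cdot A_{k-j}[w] = O(w^{2k-1}). \]
Suppose that $\cV_k = \cU_k$. Then $T \, \cU'' \subseteq \cU_k$, and therefore
\begin{equation}
(\cU_k + T \, \cU_k)[w] \le \cU_k[w] + O(w^{2k-1}) \le B_k[w] + O(w^{2k-1}).
\label{upper} \end{equation}
The last inequality holds because the spanning vectors of $\cU_k$ are indexed by the monomials in the $p_I$, which form a basis of $B_k$.

By~(\ref{lower}) and~(\ref{upper}), we get $B_k[w-w_0] = O(w^{2k-1})$. This is impossible, since $B_k$ is a polynomial ring in $2k$ variables. Hence~(\ref{goal2}) holds, and the theorem is proved. \qed

\end{document}
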